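\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Clear}{\textnormal{\textsc{Clear}}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1.}}

\begin{document}
\title{Local Computation of Maximal Independent Set on a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ghaffari's theorem (FOCS 2022) that the
Maximal Independent Set (MIS) problem has a Local Computation Algorithm (LCA) making
$\poly(\Delta)\cdot\log n$ queries with high probability, on graphs with $n$ vertices and
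maximum degree $\Delta$. In our algorithm, each vertex has a budget of $8^t$ recursive calls
in round $t$ for checking that none of its neighbors has been selected. It doubles its
marking probability if the check succeeds and halves it otherwise. The budget bounds the
number of queries, and one supermartingale shows that the undecided vertices form small
components. We recover all parts of the theorem: the expected complexity, the exponential
tail at every vertex, and the short random seed.
\end{abstract}

\section{Introduction and Related Work}

A maximal independent set of a huge graph is often too large to write down, and a user may
care only about a few of its vertices. A local computation algorithm serves such a user by
deciding the membership of one vertex after inspecting a small part of the graph.
Ghaffari~\cite{Gha22} proved that a part of size $\poly(\Delta)\cdot\log n$ is enough. The
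purpose of this paper is to prove his theorem in a simpler way. We begin with the model and
the earlier results.

\subsection{Background: Model and Prior Work}

\paragraph{Local Computation Algorithms}
The model is due to Rubinfeld et al.~\cite{RTVX11} and Alon et al.~\cite{ARVX12}. The input
is a graph $G=(V,E)$ whose $n$ vertices have distinct identifiers in $\{1,\dots,n^{10}\}$ and
whose maximum degree is $\Delta$. The algorithm knows $n$ and $\Delta$, and it can read a
random string. A \emph{query} asks for the $i^{th}$ neighbor of a given vertex. When
\emph{questioned} about a vertex $v$, the algorithm must say whether $v$ belongs to an MIS
that is determined by $G$ and the random string alone. Different questions share the random
string and nothing else.

\paragraph{Expected Query Complexity}
Nguyen and Onak~\cite{NO08} evaluated the random-order greedy MIS recursively, with
$2^{O(\Delta)}$ expected queries at any vertex. Yoshida, Yamamoto, and Ito~\cite{YYI09} proved
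that a pruned form of this recursion makes $O(\Delta)$ expected calls when started at a
\emph{random} vertex; a simpler analysis is given in~\cite{DMM26}. A polynomial bound for this
recursion at \emph{every} vertex was recently obtained for trees~\cite{DMMR26}. We know of no
such bound for general graphs.

\paragraph{Query Complexity for All Vertices}
The first bounds that hold for all vertices at once had the form
$\Delta^{O(\Delta\log\Delta)}\poly(\log n)$~\cite{RTVX11,ARVX12}. The factor depending on
$\Delta$ was lowered to $2^{O(\Delta)}$ by Reingold and Vardi~\cite{RV16}, to
$\Delta^{O(\log^2\Delta)}$ by Levi, Rubinfeld, and Yodpinyanee~\cite{LRY17}, to
$\Delta^{O(\log\Delta)}$ by Ghaffari~\cite{Gha16}, and to $\Delta^{O(\log\log\Delta)}$ by
Ghaffari and Uitto~\cite{GU19}. Ghaffari~\cite{Gha22} then reached $\poly(\Delta)$, which
answered a question of Rubinfeld. His is the only earlier proof of this bound that we are
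aware of.

\paragraph{Shattering}
The algorithm of~\cite{Gha22} ends with a \emph{shattering} argument, in the style of
Beck~\cite{Bec91}, to show that the undecided vertices form small components. That step is
sketched there using independence between distant vertices. Ghaffari, Halld\'orsson, Maus,
and Nolin~\cite{GHMN26} have since shown that such independence can fail when the number of
rounds is not constant. They repair several analyses, including that of~\cite{Gha16}, by
bounding directly the probability that a whole set of distant vertices stays undecided. Our
analysis yields a bound of this kind at no extra cost.

\subsection{Our Contribution}

We give a new algorithm and a new analysis for the main theorem of~\cite{Gha22}.

\begin{theorem}\label{thm:main}
There is an LCA whose answers always form an MIS and which has the following guarantees. For
every vertex $v$ and every $\eps\in(0,1/2]$, with probability at least $1-\eps$, the question
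about $v$ is answered with at most $\poly(\Delta)\cdot\log(1/\eps)$ queries. In particular,
each question takes $\poly(\Delta)$ queries in expectation and, for any constant $c\ge 1$, with
probability at least $1-n^{-c}$ every question takes at most $\poly(\Delta)\cdot\log n$ queries.
The last guarantee can also be achieved with a random string of only
$\poly(\Delta)\cdot\log^2 n$ bits.
\end{theorem}

The proof uses no earlier result about MIS, and its only tail bound is Markov's inequality.
We chose the constants to make the inequalities easy to check, so the exponent of $\Delta$ is
large (a little over $1200$).

\subsection{A High-Level Outline of Our Method}

\paragraph{What we take from earlier work}
There are $T=O(\log\Delta)$ rounds. In round $t$, each vertex $u$ is marked with some
probability $p_t(u)$, and this probability is then doubled or halved, as in the algorithms of
Scott, Jeavons, and Xu~\cite{SJX13} and Ghaffari~\cite{Gha16}. From~\cite{Gha22} we take the
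following way of finding marks cheaply. The randomness is drawn in advance, and $u$ is marked
in round $t$ if its number $\rho_t(u)$ is at most $p_t(u)$. If $\rho_t(u)>2^{t-s}p_s(u)$ for
an earlier round $s$, then this mark cannot occur, and there is no need to follow $u$ beyond
round $s$. The principle that a vertex with too many candidate neighbors should halve its
probability and wait is also from~\cite{Gha22}.

\paragraph{A budget in place of a sleeping schedule}
In~\cite{Gha22}, that principle is implemented by sets of relevant neighbors for all future
rounds, which are refined on a schedule and trigger sleeping intervals when they are too
large. We instead charge $8^s$ for a recursive call about round $s$, and we let a vertex give
up on round $t$ when its charges reach $8^t$. The query bound is then immediate. Cutting off a
recursion according to its cost is a known idea. It was used for approximate matching by
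Kapralov et al.~\cite{KMNT20} and for correlation clustering by Dalirrooyfard, Makarychev,
and Mitrovi\'c~\cite{DMM24}.

\paragraph{One potential in place of a classification of rounds}
The main saving is in the proof of progress. The analysis in~\cite{Gha22} distinguishes nine
kinds of rounds and moves, and combines several concentration bounds. We avoid this by letting
the vertices of a round act \emph{one at a time}. Whether $u$ doubles its probability $p$ is
then settled before its own mark is revealed. If $u$ doubles, it joins the independent set
with probability exactly $p$, which is also the amount by which its probability grows. So the
total marking probability of a set of vertices can grow only by taking an equal risk that one
of its members joins. Moreover, the normalized charge that $u$ creates for each neighbor is
$O(p)$ in expectation. It follows that a neighborhood in which nobody joins is unlikely to
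create large charges. But a vertex with small charges doubles in most rounds, and so it joins.
One exponential supermartingale makes this precise. (Potentials that expose a greedy process
step by step also appear in~\cite{DMM24,DMM26}, where they count query paths.)

\subsection{Preliminaries}

\paragraph{Notation}
Logarithms are in base $2$, and $[T]=\{1,\dots,T\}$. The set of neighbors of $v$ is
$\Gamma(v)$, and $\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$. Distances are always measured in $G$.
The indicator of an event $\mathcal E$ is $\one[\mathcal E]$. We round $\Delta$ up to a power
of two with $\Delta\ge2$, and we set
\[
T=400\log\Delta,\qquad M=2^T\Delta .
\]

\paragraph{Turns and randomness}
A \emph{turn} is a pair $(v,t)\in V\times[T]$, and $t$ is its \emph{round}. Turns are ordered
by round, and within a round by identifier. We denote this order by $\prec$. Each turn has a
random number $\rho_t(v)$, and these numbers are independent and uniform in
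$\{1/M,2/M,\dots,1\}$. Thus $\Pr[\rho_t(v)\le y]\le y$ for all $y\ge0$, with equality when
$y\le1$ is a multiple of $1/M$. We count reading one such number as a query. The \emph{past}
of a turn consists of the random numbers of all strictly earlier turns.

\section{The Algorithm}

Section~\ref{sec:seq} defines a sequential process that builds an independent set $I$, and
Section~\ref{sec:obs} records its basic properties. Section~\ref{sec:lca} evaluates the
process locally. Section~\ref{sec:analysis} shows that the vertices left undecided form small
components, and Section~\ref{sec:complete} extends $I$ to an MIS.

\subsection{The Sequential Algorithm}\label{sec:seq}

\paragraph{Marks, prices, and bills}
Each vertex $v$ has a \emph{marking probability} $p_t(v)$ in round $t$, and it is
\emph{marked} in that round if $\rho_t(v)\le p_t(v)$. The \emph{price} and the \emph{bill} of
the turn $(v,t)$ are, respectively,
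\[
c_t(v)=\sum_{s=1}^{t}8^s\cdot\one\big[\rho_t(v)\le 2^{t-s}p_s(v)\big]
\qquad\text{and}\qquad
B_t(v)=\sum_{\substack{(u,r)\prec(v,t)\\ u\in\Gamma(v)}}c_r(u).
\]
The price is what a neighbor will pay to learn whether $v$ joins $I$ in round $t$: it pays
$8^s$ for each round $s$ at the start of which the mark is still possible. The bill is what
$v$ would pay to check all earlier turns of its neighbors.

\medskip
\begin{mdframed}
\textbf{The sequential algorithm.}
Start with $I=\emptyset$ and $p_1(v)=1/\Delta$ for all $v$. Process all turns $(v,t)$ in the
order $\prec$. Call $v$ \emph{clear} in round $t$ if $B_t(v)<8^t$ and no neighbor of $v$ has
joined $I$ in an earlier turn.
\begin{itemize}
\item If $v$ is clear, set $p_{t+1}(v)=2p_t(v)$. If $v$ is also marked, then $v$ joins $I$.
\item If $v$ is not clear, set $p_{t+1}(v)=p_t(v)/2$.
\end{itemize}
\end{mdframed}
\medskip

No vertex is ever removed. A vertex of $I$ stays in $I$ and keeps taking turns; it may join
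again, and its value $p_t(v)$ may exceed $1$. The set $I$ is independent, because a vertex
cannot join after one of its neighbors has. We call $v$ \emph{undecided} if
$v\notin I\cup\Gamma(I)$ at the end.

\subsection{Observations regarding marking probabilities and prices}\label{sec:obs}

\begin{claim}\label{clm:one}
Let $t\le T+1$. If $v$ does not join $I$ before round $t$, then $p_t(v)\le1$.
\end{claim}
\begin{proof}
The marking probability is a power of two and starts below $1$. To exceed $1$, it must be
doubled in a round in which it equals $1$. In that round $v$ is clear and marked, so it joins.
\end{proof}

It is convenient to work with the \emph{normalized price} $x_t(v)=c_t(v)/8^t$, which lies in
$[0,8/7]$.

\begin{claim}\label{clm:price}
The past of the turn $(v,t)$ determines $p_1(v),\dots,p_t(v)$ and whether $v$ is clear in
round $t$. Conditioned on this past, $\E[x_t(v)]\le 2p_t(v)$.
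\end{claim}
\begin{proof}
The first statement follows by induction along $\prec$, since the definition of being clear
refers only to earlier turns. The number $\rho_t(v)$ is independent of the past. A marking
probability at most halves in one round, so $p_s(v)\le2^{t-s}p_t(v)$ for $s\le t$. Hence,
conditioned on the past,
\[
\E[x_t(v)]\le\sum_{s=1}^t 8^{s-t}\cdot2^{t-s}p_s(v)
\le\sum_{s=1}^t 2^{s-t}\,p_t(v)\le 2p_t(v).\qedhere
\]
\end{proof}

\subsection{LCA Simulation}\label{sec:lca}

The next procedure decides whether $v$ is clear in round $t$. It adds up the bill in the
variable $b$, and it pays for each recursive call before making it.

\medskip
\begin{mdframed}
\textbf{Procedure} $\Clear(v,t)$
\begin{algorithmic}[1]
\State read the adjacency list of $v$, and set $b\gets0$
\For{each turn $(u,r)\prec(v,t)$ with $u\in\Gamma(v)$}
  \State $p\gets1/\Delta$
  \For{$s=1,\dots,r$}
    \State \textbf{if} $\rho_r(u)>2^{r-s}p$ \textbf{then} leave the inner loop\label{ln:filter}
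    \State $b\gets b+8^s$
    \State \textbf{if} $b\ge8^t$ \textbf{then return} false\label{ln:budget}
    \State $a\gets\Clear(u,s)$
    \State \textbf{if} $a$ is true and $s=r$ \textbf{then return} false\label{ln:joined}
    \State \textbf{if} $a$ is true \textbf{then} $p\gets2p$ \textbf{else} $p\gets p/2$
  \EndFor
\EndFor
\State \textbf{return} true
\end{algorithmic}
\end{mdframed}

\begin{lemma}\label{lem:lca}
For every choice of the random numbers, $\Clear(v,t)$ returns true exactly when $v$ is clear
in round $t$, and its recursion tree has at most $8^t$ nodes. Consequently, there is an integer
$R=\poly(\Delta)$ such that $R$ queries always suffice to tell whether a given vertex is in
$I$, in $\Gamma(I)$, or undecided.
\end{lemma}
\begin{proof}
We use induction on $t$. Let $s_1,s_2,\dots$ be the rounds of the calls that $\Clear(v,t)$
makes directly. Line~\ref{ln:budget} guarantees that $\sum_i8^{s_i}\le8^t-1$. So each $s_i$ is
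less than $t$. By induction, these calls return correct answers, and the recursion tree has at
most $1+\sum_i8^{s_i}\le8^t$ nodes.

Consider the inner loop for a turn $(u,r)$. As the recursive answers are correct, iteration $s$
starts with $p=p_s(u)$. The threshold $2^{r-s}p_s(u)$ is non-increasing in $s$, because
$p_{s+1}(u)\le2p_s(u)$. Therefore, unless the procedure returns first, the values of $s$ that
get past line~\ref{ln:filter} are exactly those that contribute to $c_r(u)$. They include $s=r$
if and only if $u$ is marked in round $r$.

It follows that a return in line~\ref{ln:budget} implies $B_t(v)\ge8^t$, and a return in
line~\ref{ln:joined} implies that $u$ joins $I$ in the earlier turn $(u,r)$. In both cases $v$
is not clear. If the procedure returns true, then $B_t(v)=b<8^t$, and no neighbor was both
marked and clear in an earlier turn. So $v$ is clear.

Finally, the calls $\Clear(v,1),\dots,\Clear(v,T)$ reveal all marking probabilities of $v$, and
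together with $\rho_1(v),\dots,\rho_T(v)$ they tell whether $v\in I$. We do this for the given
vertex and its neighbors. The recursion trees have at most $(\Delta+1)T\cdot8^T$ nodes in
total, where $8^T=\Delta^{1200}$. Each node reads one adjacency list and at most $\Delta T$
random numbers.
\end{proof}

\subsection{Analysis of the Sequential Algorithm}\label{sec:analysis}

For $A\subseteq V$, let
\[
X(A)=\sum_{u\in A}\sum_{t=1}^Tx_t(u).
\]
We show that $X(\Gamma(v))$ is large whenever $v$ is undecided, and that $X(A)$ is unlikely
to be large unless some vertex of $A$ joins $I$.

\subsubsection{Key Lemmas}

\begin{lemma}\label{lem:large}
If $v$ is undecided, then $X(\Gamma(v))\ge T/4$.
\end{lemma}
\begin{proof}
Let $m$ be the number of rounds in which $v$ is not clear. Claim~\ref{clm:one} gives
$2^{T-2m}/\Delta=p_{T+1}(v)\le1$, so $m\ge(T-\log\Delta)/2\ge T/3$. No neighbor of $v$ ever
joins $I$, so $B_t(v)\ge8^t$ in each of these $m$ rounds. Hence
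\[
\frac T3\le m\le\sum_{t=1}^T\frac{B_t(v)}{8^t}
\le\sum_{u\in\Gamma(v)}\sum_{r=1}^Tx_r(u)\sum_{t\ge r}8^{r-t}
=\frac87\,X(\Gamma(v)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
For every fixed set $A\subseteq V$, the final set $I$ satisfies
\[
\E\Big[\one[A\cap I=\emptyset]\cdot e^{X(A)/16}\Big]\le e^{|A|/(2\Delta)}.
\]
\end{lemma}
\begin{proof}
At any moment between turns, let $Y$ be the sum of the normalized prices of the turns taken so
far by vertices of $A$, and let $P$ be the sum of the current marking probabilities of the
vertices of $A$. Define
\[
Z=\one[\text{no vertex of $A$ has joined $I$ so far}]\cdot\exp\Big(\frac Y{16}+\frac P2\Big).
\]
At the start, $Z=e^{|A|/(2\Delta)}$. At the end, $Z\ge\one[A\cap I=\emptyset]\cdot e^{X(A)/16}$.
So it suffices to prove that no turn increases the expectation of $Z$.

Fix a turn $(u,t)$ and condition on its past. If $u\notin A$, or if $Z$ is already $0$, then the
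turn leaves $Z$ unchanged. Otherwise, write $p=p_t(u)$ and $x=x_t(u)$. By Claim~\ref{clm:one}
we have $p\le1$, and $p$ is a multiple of $1/M$, so $u$ is marked with probability exactly $p$.
Since $e^y\le1+2y$ for $y\in[0,1]$, Claim~\ref{clm:price} gives
\[
\E\big[e^{x/16}\big]\le1+\frac{\E[x]}8\le1+\frac p4 .
\]
By the same claim, the past determines which of the following two cases applies.
\begin{itemize}
\item \textbf{$u$ is not clear.} Then $u$ does not join, and $P$ falls by $p/2$. So $Z$ is
multiplied by a factor whose expectation is
\[
e^{-p/4}\,\E\big[e^{x/16}\big]\le e^{-p/4}\Big(1+\frac p4\Big)\le1.
\]
\item \textbf{$u$ is clear.} Then $P$ grows by $p$, but $Z$ becomes $0$ if $u$ is marked. As
$e^{x/16}\ge1$, the factor has expectation
\[
e^{p/2}\,\E\big[e^{x/16}\cdot\one[u\text{ is not marked}]\big]
\le e^{p/2}\Big(1+\frac p4-p\Big)\le e^{p/2-3p/4}\le1.\qedhere
\]
\end{itemize}
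\end{proof}

\subsubsection{Proof of Near-Maximality}

\begin{lemma}\label{lem:separated}
Let $S$ be a fixed set of $k$ vertices with pairwise distances at least $3$. The probability
that all vertices of $S$ are undecided is at most $\Delta^{-7k}$.
\end{lemma}
\begin{proof}
Let $A=\Gamma(S)$. This is a disjoint union of $k$ neighborhoods, and $|A|\le k\Delta$. If all
of $S$ is undecided, then $A\cap I=\emptyset$, and $X(A)\ge kT/4$ by Lemma~\ref{lem:large}. By
Lemma~\ref{lem:small} and Markov's inequality, this has probability at most
\[
e^{k/2-kT/64}\le e^{-5k\log\Delta}\le\Delta^{-7k},
\]
where we used $T/64\ge6\log\Delta$, $\log\Delta\ge1$, and $e^5>2^7$.
\end{proof}

The step from separated sets to components is the usual counting argument, which goes back to
Beck~\cite{Bec91}. Let $K(v)$ be the vertex set of the component of $v$ in the subgraph induced
by the undecided vertices. If $v$ is not undecided, let $K(v)=\emptyset$.

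\begin{lemma}\label{lem:shatter}
For every vertex $v$ and integer $k\ge1$, we have $\Pr\big[|K(v)|\ge2k\Delta^2\big]\le2^{-k}$.
\end{lemma}
\begin{proof}
Call a set $S$ of $k$ vertices a \emph{witness} if its pairwise distances are at least $3$ and
$S=\{w_0,w_3,w_6,\dots,w_{6(k-1)}\}$ for some walk $w_0,w_1,\dots,w_{6(k-1)}$ in $G$ with
$w_0=v$. There are at most $\Delta^{6(k-1)}$ witnesses. By Lemma~\ref{lem:separated}, the
probability that some witness is entirely undecided is at most $\Delta^{-k}\le2^{-k}$.

It remains to find a witness inside $K(v)$ when $|K(v)|\ge2k\Delta^2$. Start with $S=\{v\}$ and
the walk of length $0$. While $|S|<k$, at most $|S|(\Delta^2+1)<2k\Delta^2$ vertices are within
distance $2$ of $S$, so some vertex of $K(v)$ is farther away. Along a path in $K(v)$ from $v$
to that vertex, the distance to $S$ changes by at most $1$ per edge. Hence some $w\in K(v)$ is at
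distance exactly $3$ from $S$. Let $w'\in S$ be at distance $3$ from $w$. At a position of the
walk that is divisible by $3$ and holds $w'$, insert a detour of three edges to $w$ and three
edges back, and add $w$ to $S$. After $k-1$ such steps, $S$ is a witness.
\end{proof}

\subsection{The Complete LCA for MIS}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I'$ consist of $I$ together with the greedy MIS, in order of identifiers, of each component
of undecided vertices. Undecided vertices have no neighbor in $I$, so $I'$ is independent. Every
vertex outside $I'$ has a neighbor in $I$ or in the greedy MIS of its own component. Thus $I'$ is
an MIS of $G$ for every choice of the random numbers.

\paragraph{Query complexity}
When questioned about $v$, we apply Lemma~\ref{lem:lca} to $v$. This gives the answer unless $v$
is undecided. In that case we explore $K(v)$ by breadth-first search, applying
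Lemma~\ref{lem:lca} to every neighbor of every vertex of $K(v)$, and we compute the greedy MIS of
$K(v)$. The total number of queries is at most $(R+1)(1+\Delta|K(v)|)$.

By Lemma~\ref{lem:shatter} with $k=\lceil\log(1/\eps)\rceil$, this is at most
$\poly(\Delta)\cdot\log(1/\eps)$ with probability at least $1-\eps$. The same lemma gives
$\E[|K(v)|]\le2\Delta^2\sum_{k\ge0}2^{-k}=4\Delta^2$, so the expected number of queries is
$\poly(\Delta)$. Now take $k_0=\lceil(c+1)\log n\rceil$ and apply a union bound over $v$. With
probability at least $1-n^{-c}$, every $K(v)$ has fewer than $2k_0\Delta^2$ vertices, and then
every question takes at most $\poly(\Delta)\cdot\log n$ queries.

\paragraph{Few random bits}
We use limited independence, following Alon et al.~\cite{ARVX12}. Let $q=k_0R$. Take a field
$\mathbb F$ with $2^\ell\ge\max\{M,Tn^{10}\}$ elements, where $\ell=O(\log n)$, and encode the
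turns as distinct elements of $\mathbb F$. The random string specifies a uniformly random
polynomial $f$ over $\mathbb F$ of degree less than $q$. This takes
$q\ell=\poly(\Delta)\cdot\log^2n$ bits. Let $\rho_t(v)=(j+1)/M$, where $j$ is the integer formed
by the first $\log M$ bits of the value of $f$ at the turn $(v,t)$. By polynomial interpolation,
any $q$ or fewer of these numbers are independent and uniform.

Fix a set $S$ of $k\le k_0$ vertices. By Lemma~\ref{lem:lca}, whether all of $S$ is undecided is
determined by a deterministic procedure that adaptively reads at most $kR\le q$ of the random
numbers. A run of this procedure that reads $i$ distinct numbers and sees prescribed values has
probability $M^{-i}$, under the new distribution as well as under full independence. Summing
over the runs that answer yes, we see that the event has the same probability in both cases.
So Lemma~\ref{lem:separated} remains true for $k\le k_0$. The same holds for
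Lemma~\ref{lem:shatter}, whose proof uses nothing else about the distribution. The union bound
above therefore still applies.
\end{proof}

\end{document}
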